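\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\low}{low}

\title{Hyperbolic volume, Mahler measure and presentation length}
\author{Claude}
\date{Autonomous unpublished manuscript}

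\begin{document}

\begin{abstract}
We bound the volume of a hyperbolic $3$-manifold by a sum of Mahler measures, one for each relation in a triangular presentation of its fundamental group. The bound is sharp. For equilateral presentations it replaces the constant $\pi$ in Cooper's inequality by the optimal constant $2v_3$ predicted by a conjecture of Yoshida. We do not prove the conjecture for all presentations.
\end{abstract}
\maketitle

\section{Introduction}
Let $M=\Gamma\backslash\HH^3$ be an oriented hyperbolic $3$-manifold of finite volume. A presentation of $\Gamma$ with relations of length three determines a collection of ideal triangles in $M$, and Cooper proved that their total area bounds the volume of $M$. In this paper we give a different bound, in which each triangle contributes the Mahler measure of the linear form whose coefficients are its Ptolemy coordinates. A triangle whose three coordinates have the same modulus contributes at most $2v_3=2.0298\ldots$, where $v_3$ is the volume of the regular ideal tetrahedron. The triangles may cross each other arbitrarily, and the presentation need not be aspherical.

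\subsection{Presentation length}
The \emph{length} of a finite presentation is the number of triangles needed to subdivide its $2$-cells without adding vertices. Cooper's inequality~\cite{Cooper} states that
\begin{equation}\label{eq:Cooper}
\vol(M)\leq \pi\cdot\mathrm{length}
\end{equation}
for every presentation of $\Gamma$. Cooper treated closed manifolds; see \cite{AgolLiu,DelzantPotyagailo} for cusped and relative versions.

Yoshida~\cite{Yoshida} defined the \emph{stable presentation length} by minimizing length divided by degree over all finite covers of $M$. He conjectured that it is half the number of tetrahedra needed to triangulate $M$, stabilized in the same way. The latter number is at least the simplicial volume $\Vert M\Vert=\vol(M)/v_3$, so the conjecture predicts that
\begin{equation}\label{eq:Yoshida}
\vol(M)\leq 2v_3\cdot\mathrm{length}.
\end{equation}
His presentations for covers of the figure eight knot complement show that no smaller constant is possible.

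\subsection{Triangular complexes and Ptolemy coordinates}
The following definition covers both ordinary presentations and presentations relative to some of the cusps.

\begin{definition}
A \emph{triangular complex} for $M$ is a simply connected $2$-complex $K$ with triangular $2$-cells and a cellular action of $\Gamma$ with finitely many orbits of cells. We require that $\Gamma$ acts freely on edges and on triangles, and that each vertex stabilizer is trivial or a cusp subgroup. We denote the sets of orbits of edges and triangles by $E$ and $T$.
\end{definition}

\begin{definition}
A \emph{decoration} of $K$ is an equivariant assignment of a vector $s_v\in(\C^2\setminus 0)/\pm1$ to each vertex $v$, such that the \emph{Ptolemy coordinate}
\begin{equation}
c_e=\pm\det(s_v,s_w)
\end{equation}
of each edge $e=[v,w]$ is non-zero. The \emph{length} of $e$ is $\ell_e=2\log|c_e|$.
\end{definition}

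These are the coordinates of Garoufalidis, Thurston and Zickert~\cite{GTZ}, here attached to a $2$-complex instead of a triangulation. Each $s_v$ determines a horoball, and $\ell_e$ is the signed distance between the horoballs at the ends of $e$. For the Cayley complex of a presentation we may take $s_h=h\left(\begin{smallmatrix}1\\0\end{smallmatrix}\right)$. The Ptolemy coordinates are then the lower left entries of the generators. They are non-zero after a generic conjugation, provided that no generator is trivial.

\subsection{The Mahler measure}
The \emph{Mahler measure} $m(f)$ of a non-zero rational function is the average of $\log|f|$ over the unit torus. For a triangle $t$ with sides $e_0,e_1,e_2$ we let
\begin{equation}
m(t)=m(c_{e_0}x_0+c_{e_1}x_1+c_{e_2}x_2).
\end{equation}
This depends only on the moduli $|c_{e_i}|$. If they are the side lengths of a Euclidean triangle with opposite angles $\alpha_i$, the formula of Cassaigne and Maillot~\cite{Maillot} gives
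\begin{equation}\label{eq:Maillot}
\pi\, m(t)=D(t)+\sum_{i=0}^2\alpha_i\log|c_{e_i}|,
\end{equation}
where $D(t)$ is the volume of the ideal tetrahedron with dihedral angles $\alpha_i$. In particular $m(x_0+x_1+x_2)=v_3/\pi$, which is due to Smyth~\cite{Smyth}.

\subsection{Statement of results}
Let $K$ be a triangular complex for $M$. By a \emph{side} we mean a $\Gamma$-orbit of pairs $(t,e)$, where $t$ is a triangle and $e$ is one of its three edges.

\begin{theorem}\label{thm:Main}
There are weights $w_{t,e}\geq0$ on the sides, with sum at most $1$ for each triangle and for each edge, such that for every decoration
\begin{equation}\label{eq:Main}
\vol(M)\leq2\pi\sum_{(t,e)}w_{t,e}\big(m(t)-\log|c_e|\big).
\end{equation}
If all vertex stabilizers are cusp subgroups, the sum of the weights for each edge is exactly $1$. If in addition $|T|=|E|$, then
\begin{equation}\label{eq:Square}
\vol(M)\leq2\pi\Big(\sum_{t\in T}m(t)-\sum_{e\in E}\log|c_e|\Big).
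\end{equation}
\end{theorem}

Equality holds in~\eqref{eq:Square} for the two families of examples in Section~\ref{sec:Examples}. For a triangle $t$, let $\delta_t$ be the difference between the lengths of its longest and shortest edges. We call $K$ \emph{equilateral} if it has a decoration with $\delta_t=0$ for all $t$.

\begin{corollary}\label{cor:Error}
For every decorated triangular complex we have
\begin{equation}\label{eq:Error}
\vol(M)\leq 2v_3\min(|T|,|E|)+\pi\sum_{t\in T}\delta_t.
\end{equation}
\end{corollary}

\begin{corollary}\label{cor:Equilateral}
An equilateral triangular complex has at least $\Vert M\Vert/2$ orbits of triangles. If $M$ is commensurable with the figure eight knot complement, this bound is attained in a finite cover of $M$.
\end{corollary}

The sharp constant also holds under a condition on angles.

\begin{corollary}\label{cor:Angles}
In the situation of~\eqref{eq:Square}, suppose that the moduli of the coordinates of each triangle are the side lengths of a Euclidean triangle. Let $\Theta_e$ be the sum of the angles opposite to $e$. Then
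\begin{equation}
\vol(M)\leq2\sum_{t\in T}D(t)+\sum_{e\in E}(\Theta_e-\pi)\ell_e.
\end{equation}
In particular, $\vol(M)\leq2v_3|T|$ if the last sum is not positive.
\end{corollary}

\begin{remark}
These results fall short of~\eqref{eq:Yoshida}, since we have no control over the $\delta_t$ for a presentation of minimal length. They show that a counterexample must be uneven for every decoration. The bound~\eqref{eq:Error} improves on~\eqref{eq:Cooper} whenever the average of the $\delta_t$ is less than $1-2v_3/\pi=0.353\ldots$.
\end{remark}

\begin{remark}
The proof estimates a determinant built from the boundary map of $K$, twisted by a large symmetric power of the holonomy. The lower bound comes from M\"uller's asymptotics for Reidemeister torsion~\cite{Muller} and its extensions~\cite{MenalFerrerPorti,BDHP}, together with a theorem of Kielak~\cite{Kielak}. The upper bound is a Hadamard inequality for norms defined by the decoration.

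Twisted Alexander polynomials were used to compare $2$-complexes with $3$-manifolds by Friedl, Silver and Williams~\cite{FSW}, who treated the Thurston norm. The appearance of a Mahler measure as the growth rate of a Gram determinant is familiar from Szeg\H{o}'s theorem and from heights on toric varieties~\cite{Maillot}.
\end{remark}

\section{Examples}\label{sec:Examples}

\subsection{Regular tetrahedra}\label{sec:Tetrahedra}
Let $\omega=e^{2\pi i/3}$, and consider the tessellation of $\HH^3$ by regular ideal tetrahedra with vertex set $\mathbb P^1(\Q(\omega))$. Represent the vertices by primitive vectors in $\Z[\omega]^2$. The determinant along each edge is then a unit, so reduction modulo $\sqrt{-3}$ gives the four vertices of each tetrahedron four different colors.

Let $\Gamma\subset\PSL(2,\Z[\omega])$ be a torsion free subgroup of finite index preserving the colors. Fix a color, and let $K$ be the union of the faces having no vertex of that color. Each tetrahedron is the cone on its unique face in $K$. Hence $K$ is a deformation retract of $\HH^3$ with the vertices of the other three colors added, and is simply connected.

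The complex $K$ is equilateral. Each of its edges lies in three of its triangles, and each triangle lies in two tetrahedra. We thus have $|T|=|E|$ and $\vol(M)=2v_3|T|$, which is the ratio found by Yoshida. Both \eqref{eq:Square} and~\eqref{eq:Error} are equalities.

\subsection{Regular octahedra}
Color the vertices of the tessellation by regular ideal octahedra by reduction modulo $1+i$. Opposite vertices of an octahedron get the same color. Let $\Gamma\subset\PSL(2,\Z[i])$ be a torsion free subgroup of finite index preserving the colors. Let $K$ be the union of the equatorial squares omitting one color, each cut equivariantly by a diagonal.

As before, $K$ is a triangular complex. It has two triangles and two edges per octahedron, one edge with $|c_e|=1$ and one with $|c_e|=\sqrt2$. By~\eqref{eq:Maillot} we have $m(t)=\kappa/\pi+\frac14\log2$, where $\kappa$ is Catalan's constant. The contribution of each octahedron to~\eqref{eq:Square} is
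\begin{equation}
2\pi\big(2m(t)-\log\sqrt2\big)=4\kappa,
\end{equation}
which is its volume. So~\eqref{eq:Square} can be an equality for triangles that are not equilateral.

\section{Norms on symmetric powers}\label{sec:Norms}
Fix a decoration of $K$. Let $N$ be even, let $V_N=\Sym^N\C^2$, and put $d_N=N(N+1)/2$. The group $\PSL(2,\C)$ acts on $V_N$, and
\begin{equation}\label{eq:DetSym}
\det(\Sym^Ng)=(\det g)^{d_N}
\end{equation}
for every $2\times2$ matrix $g$.

The \emph{volume} of a tuple of vectors in a Hermitian space is the square root of its Gram determinant. We shall define a Hermitian norm $\Vert\cdot\Vert_\sigma$ on $V_N$ for each edge and each triangle $\sigma$ of $K$. We denote by $\nu_\sigma$ the logarithm of the volume of the standard monomial basis in this norm. The norms are independent of the signs of the $s_v$ and satisfy $\Vert h\xi\Vert_{h\sigma}=\Vert\xi\Vert_\sigma$ for $h\in\Gamma$. By~\eqref{eq:DetSym}, the number $\nu_\sigma$ depends only on the orbit of $\sigma$.

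\subsection{The norm of an edge}
For $e=[v,w]$, we declare the basis $s_v^as_w^{N-a}$, $0\leq a\leq N$, to be orthonormal. By~\eqref{eq:DetSym},
\begin{equation}\label{eq:EdgeVolume}
\nu_e=-d_N\log|c_e|.
\end{equation}

\subsection{The norm of a triangle}
Let $t$ be a triangle with vectors $s_0,s_1,s_2$, and write $c_{ij}=\det(s_i,s_j)$. Let $P_N$ be the space of forms of degree $N$ in $x_0,x_1,x_2$, with the monomials as an orthonormal basis. The substitution $x_i\mapsto s_i$ defines a surjection $p\colon P_N\to V_N$, and we let $\Vert\cdot\Vert_t$ be the quotient norm. The substitution kills
\begin{equation}
L=c_{12}x_0+c_{20}x_1+c_{01}x_2.
\end{equation}
Since $\dim P_{N-1}=d_N=\dim P_N-\dim V_N$, the kernel of $p$ is $LP_{N-1}$.

\begin{lemma}\label{lem:Triangle}
If $e$ is an edge of $t$, then $\Vert\xi\Vert_t\leq\Vert\xi\Vert_e$ for all $\xi\in V_N$. Moreover,
\begin{equation}\label{eq:TriangleVolume}
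-\nu_t\leq d_N\,m(t)+o(N^2).
\end{equation}
\end{lemma}

\begin{proof}
The vector $\xi$ has a preimage of norm $\Vert\xi\Vert_e$ involving only the two variables belonging to $e$. This proves the first statement.

Consider the tuple in $P_N$ consisting of the products of $L$ with the monomials of degree $N-1$, together with the monomials $x_0^ax_1^{N-a}$. If we order the monomials by their degree in $x_2$, its matrix is triangular, so its volume is $|c_{01}|^{d_N}$.

We compute this volume again using $p$. Let $Q_N$ be the Gram matrix of the first part of the tuple, which is a basis of $\ker p$. By~\eqref{eq:DetSym}, the image of the second part has volume $|c_{01}|^{d_N}e^{\nu_t}$ in the quotient norm. The volume of the whole tuple is therefore $(\det Q_N)^{1/2}|c_{01}|^{d_N}e^{\nu_t}$, and we conclude that
\begin{equation}
-\nu_t=\tfrac12\log\det Q_N.
\end{equation}

The matrix $Q_N$ is the compression to $P_{N-1}$ of multiplication by $|L|^2$ on $L^2$ of the unit torus. This multiplication preserves total degree and changes each exponent by at most $1$. Hence the diagonal entry of $Q_N^k$ at a monomial with all exponents at least $k$ equals $\int|L|^{2k}$. For fixed $k$ there are $O(N)$ other monomials, and their diagonal entries are bounded by $\sup|L|^{2k}$. It follows that the eigenvalue distribution of $Q_N$ converges weakly to the distribution of $|L|^2$. For each $\varepsilon>0$ we thus have
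\begin{equation}
\limsup_{N\to\infty}\frac1{d_N}\log\det Q_N\leq\int\log\big(|L|^2+\varepsilon\big).
\end{equation}
As $\varepsilon\to0$, the right hand side tends to $2m(t)$.
\end{proof}

\subsection{The upper bound for a determinant}
Let $H\subset\Gamma$ have finite index, and let $\psi\colon H\to\Z$ be a homomorphism. Define
\begin{equation}\label{eq:Phi}
\Phi_N(h)=z^{\psi(h)}\Sym^N(h),
\end{equation}
and extend $\Phi_N$ entrywise to matrices over $\Q H$.

Choose an oriented representative of each $H$-orbit of cells. The boundary map $C_2(K)\to C_1(K)$ is then given by a matrix over $\Z H$ with a row for each orbit of triangles and a column for each orbit of edges. Let $A$ be a square submatrix, with row set $S$ and column set $R$.

\begin{proposition}\label{prop:Upper}
Uniformly for $|z|=1$, we have
\begin{equation}
\log|\det\Phi_N(A)|\leq\frac{N^2}2\Big(\sum_{t\in S}m(t)-\sum_{e\in R}\log|c_e|\Big)+o(N^2).
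\end{equation}
\end{proposition}

\begin{proof}
Regard $\Phi_N(A)$ as a map on column vectors
\begin{equation}
\bigoplus_{e\in R}(V_N,\Vert\cdot\Vert_e)\to\bigoplus_{t\in S}(V_N,\Vert\cdot\Vert_t).
\end{equation}
The $t$-component of the image of $(\xi_e)$ is a sum of at most three terms $\pm z^{\psi(h)}h\xi_e$, where $he$ is an edge of $t$. By Lemma~\ref{lem:Triangle},
\begin{equation}
\Vert h\xi_e\Vert_t\leq\Vert h\xi_e\Vert_{he}=\Vert\xi_e\Vert_e.
\end{equation}
The operator norm is thus at most $3\sqrt{|S|}$, so the determinant in orthonormal bases has modulus at most $e^{O(N)}$. Passing to the standard bases gives
\begin{equation}
\log|\det\Phi_N(A)|\leq\sum_{e\in R}\nu_e-\sum_{t\in S}\nu_t+O(N).
\end{equation}
Now apply \eqref{eq:EdgeVolume} and~\eqref{eq:TriangleVolume}.
\end{proof}

\section{Twisted torsion}\label{sec:Torsion}
In this section $H$ is the fundamental group of a finite cover $M'$ of $M$, which we replace by its compact core. We assume that $\psi\colon H\to\Z$ is surjective and non-trivial on each cusp subgroup.

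\subsection{Growth of the torsion}
Let $\Lambda=\C[z^{\pm1}]$, and let $W_N$ be the right $H$-module of row vectors $\Lambda^{N+1}$ defined by $\Phi_N$. The complex of $M'$ with coefficients in $\C(z)\otimes_\Lambda W_N$ is acyclic (see the references in the proof below). Let $\tau_N\in\C(z)^*$ be its Reidemeister torsion. It is defined up to $\pm z^k$. We use the convention in which, up to a unit of $\Lambda$,
\begin{equation}\label{eq:Orders}
\tau_N=\frac{\ord H_1(M';W_N)}{\ord H_0(M';W_N)\,\ord H_2(M';W_N)};
\end{equation}
see~\cite{Turaev}. Here $\ord$ is the order of a torsion $\Lambda$-module.

\begin{theorem}[M\"uller; B\'enard--Dubois--Heusener--Porti]\label{thm:Growth}
As $N\to\infty$ through even integers,
\begin{equation}
m(\tau_N)=\frac{N^2}{4\pi}\vol(M')+o(N^2).
\end{equation}
\end{theorem}

\begin{proof}
For cusped $M'$ this is the theorem on Mahler measures in~\cite{BDHP}. Their polynomial differs from $\tau_N$ by factors $z^k-1$, which have Mahler measure $0$.

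For closed $M'$ we deduce it from M\"uller's formula. Let $M_r$ be the $r$-fold cyclic cover defined by $\psi$, and let $\tau_N(M_r)$ be its torsion with coefficients in $V_N$. The formula (\cite{Muller}; see the introduction of \cite{MenalFerrerPorti}, which uses the inverse torsion) states that
\begin{equation}\label{eq:Muller}
\log\left|\frac{\tau_{2k}(M_r)}{\tau_4(M_r)}\right|=\frac{k(k+1)-6}{\pi}\vol(M_r)-\sum_{j=3}^k\sum_\gamma\log\big|1-e^{-j\lambda(\gamma)}\big|.
\end{equation}
Here $\gamma$ runs over the oriented prime closed geodesics of $M_r$, and $\lambda(\gamma)$ is the complex length.

A prime geodesic of $M'$ is covered by at most $r$ prime geodesics of $M_r$, and none of them is shorter. The number of closed geodesics of $M'$ of length at most $x$ is $O(e^{2x})$. Hence the double sum is $O(r)$, uniformly in $k$.

For $N>0$, the homology of $M'$ with coefficients in $V_N$ twisted by any unitary character vanishes \cite[Ch.~VII, \S6]{BorelWallach}. So $\tau_N$ has no zeros or poles on the unit circle, and $|\tau_N(M_r)|=\prod_{\zeta^r=1}|\tau_N(\zeta)|$. Dividing~\eqref{eq:Muller} by $r$ and letting $r\to\infty$ proves the result.
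\end{proof}

\subsection{Novikov rings}
The \emph{Novikov ring} $\widehat{\Q H}{}^\psi$ consists of the formal sums $\sum a_hh$ with $a_h\in\Q$ whose support meets each set $\{\psi\leq r\}$ in a finite set.

By Agol~\cite{AgolRFRS,AgolHaken} and Wise~\cite{Wise}, the group $\Gamma$ has a subgroup $G$ of finite index that is residually finite rationally solvable (RFRS). Then $\Q G$ embeds in its Linnell skew field $\D(G)$, and dimensions of homology over $\D(G)$ are $L^2$-Betti numbers; see~\cite{Kielak}.

\begin{theorem}[{Kielak~\cite[Theorem~5.2]{Kielak}}]\label{thm:Kielak}
Let $G$ be a non-trivial finitely generated RFRS group. Let $C$ be a finite complex of finitely generated free $\Q G$-modules that is acyclic over $\D(G)$. Then there is a subgroup $H$ of finite index and a non-empty open set $U\subset H^1(H;\R)$ such that $\widehat{\Q H}{}^\psi\otimes_{\Q H}C$ is acyclic for all $\psi\in U$.\qed
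\end{theorem}

\subsection{Lowest coefficients}
The map $\Phi_N$ extends to a ring homomorphism from $\widehat{\Q H}{}^\psi$ to matrices over $\C(\!(z)\!)$. For a non-zero Laurent series $f$, let $\low(f)$ be its lowest non-zero coefficient.

\begin{lemma}\label{lem:Low}
For each $x\in K_1(\widehat{\Q H}{}^\psi)$ there is a $q\in\Q^*$ such that $\low(\det\Phi_N(x))=q^{N+1}$ for all even $N$.
\end{lemma}

\begin{proof}
By the decomposition theorem of Pajitnov and Ranicki~\cite{PajitnovRanicki}, the group $K_1(\widehat{\Q H}{}^\psi)$ is generated by the image of $K_1(\Q H)$ and the units $1+a$ with $a$ supported on $\{\psi>0\}$. The manifold $M'$ is Haken, since $\psi\neq0$. By Waldhausen~\cite{Waldhausen}, the group $K_1(\Q H)$ is therefore generated by the units $qh$ with $q\in\Q^*$ and $h\in H$. The homomorphism $\low\circ\det\circ\,\Phi_N$ takes $1+a$ to $1$ and $qh$ to $q^{N+1}$.
\end{proof}

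\section{Proof of Theorem~\ref{thm:Main}}
We first select a square submatrix $A$ of the boundary map of $K$. We then show that the Mahler measure of $\det\Phi_N(A)$ is at least that of $\tau_N$, up to an error $O(N)$, and compare with Proposition~\ref{prop:Upper}.

\subsection{The complex of free cells}
Let $C$ be the quotient of the cellular chain complex of $K$ by the vertices with non-trivial stabilizer. It is a complex of finitely generated free $\Z\Gamma$-modules.

\begin{lemma}\label{lem:Free}
Let $H\subset\Gamma$ have finite index, and let $W$ be a right $H$-module with $H_*(P;W)=0$ for each cusp subgroup $P$ of $H$. Then $H_i(W\otimes_HC)=H_i(H;W)$ for $i=0,1$.
\end{lemma}

\begin{proof}
In the spectral sequence for the equivariant homology of $K$ \cite[VII.7]{Brown}, only the cells with trivial stabilizer contribute. Hence $H_*^H(K;W)=H_*(W\otimes_HC)$. Since $K$ is simply connected, $H_i^H(K;W)=H_i(H;W)$ for $i\leq1$.
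\end{proof}

\subsection{Choice of the submatrix and the weights}
Let $G\subset\Gamma$ be an RFRS subgroup of finite index. The $L^2$-Betti numbers of $G$ vanish~\cite{LottLuck}, as do those of its cusp subgroups. By Lemma~\ref{lem:Free}, the sequence
\begin{equation}
\D(G)\otimes_GC_2\xrightarrow{\ \partial_2\ }\D(G)\otimes_GC_1\xrightarrow{\ \partial_1\ }\D(G)\otimes_GC_0\to0
\end{equation}
is exact.

Choose a set $R'$ of $G$-orbits of edges whose boundaries form a basis of $\D(G)\otimes_GC_0$. Let $B$ be the corresponding square submatrix of $\partial_1$, and let $R$ be the complement of $R'$. Projection onto the coordinates in $R$ maps $\ker\partial_1$ isomorphically onto $\D(G)^R$. We can therefore choose a set $S$ of $G$-orbits of triangles such that the submatrix $A$ of $\partial_2$ with rows $S$ and columns $R$ is invertible over $\D(G)$.

Any $k$ rows of $A$ have non-zero entries in at least $k$ columns. By Hall's theorem, we can match the triangles in $S$ bijectively with the edges in $R$ so that each triangle is matched with one of its own edges. Let $w_{t,e}$ be the number of matched pairs lying over the side $(t,e)$, divided by $[\Gamma:G]$. These weights have sum at most $1$ for each triangle and for each edge, and they do not depend on the decoration.

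If all vertex stabilizers are cusp subgroups, then $C_0=0$ and $R'$ is empty, so the sum for each edge is $1$. If also $|T|=|E|$, the sum for each triangle is $1$ as well, and \eqref{eq:Main} becomes~\eqref{eq:Square}. It remains to prove~\eqref{eq:Main}.

\subsection{Choice of the cover}
Apply Theorem~\ref{thm:Kielak} to the direct sum of three complexes: the two-term complexes given by $A$ and $B$, and the cellular complex of the universal cover of the compact core of $M$. We obtain a subgroup $H\subset G$, with corresponding cover $M'$, and an open set $U$.

The group $H$ is RFRS, so $H^1(H;\R)\neq0$. By Poincar\'e duality, the restriction of $H^1(M';\R)$ to each boundary torus is non-zero. Hence $U$ contains a non-zero rational class that is non-trivial on each cusp subgroup. After multiplying by a positive number, which does not change the Novikov ring, we obtain a surjection $\psi\colon H\to\Z$ as in Section~\ref{sec:Torsion}.

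From now on we regard $A$ and $B$ as matrices over $\Z H$, so that each row and each column is replaced by $[G:H]$ rows or columns. Both are invertible over $\widehat{\Q H}{}^\psi$. In particular, the Laurent polynomials
\begin{equation}
f_N=\det\Phi_N(A)\qquad\text{and}\qquad\det\Phi_N(B)
\end{equation}
are non-zero. The complex of $M'$ is acyclic over the Novikov ring, and $\tau_N$ is the image of its torsion class under $\det\circ\,\Phi_N$. Lemma~\ref{lem:Low} thus gives
\begin{equation}\label{eq:Lows}
\log|\low(f_N)|=O(N),\qquad\log|\low(\tau_N)|=O(N).
\end{equation}

\subsection{The lower bound for the determinant}

\begin{lemma}\label{lem:Divides}
For $0<|a|<1$, the order of vanishing of $\tau_N$ at $a$ is at most that of $f_N$.
\end{lemma}

\begin{proof}
Let $\Lambda_a$ be the localization of $\Lambda$ at $z-a$, and let $W=\Lambda_a\otimes_\Lambda W_N$. Each cusp subgroup $P$ contains an element $h$ with $\psi(h)\neq0$. Since $\Sym^N(h)$ is unipotent, $\Phi_N(h)-1$ is invertible on $W$. Since $h$ is central in $P$, this map induces zero on $H_*(P;W)$. Hence $H_*(P;W)=0$.

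Let $Z$ be the module of $1$-cycles of $W\otimes_HC$. By Lemma~\ref{lem:Free},
\begin{equation}
H_1(M';W)=Z/\operatorname{im}\partial_2.
\end{equation}
Since $\det\Phi_N(B)\neq0$, projection onto the coordinates lying over $R$ is injective on $Z$. It takes $\operatorname{im}\partial_2$ to a submodule containing the row space of $\Phi_N(A)$. So $H_1(M';W)$ is a subquotient of the cokernel of $\Phi_N(A)$ over $\Lambda_a$.

The length of this cokernel is the order of vanishing of $f_N$ at $a$. By~\eqref{eq:Orders}, the length of $H_1(M';W)$ is at least the order of vanishing of $\tau_N$.
\end{proof}

For a non-zero rational function $f$ with order of vanishing $n_a(f)$ at $a$, Jensen's formula reads
\begin{equation}
m(f)=\log|\low(f)|+\sum_{0<|a|<1}n_a(f)\log\frac1{|a|}.
\end{equation}
Together with \eqref{eq:Lows} and Lemma~\ref{lem:Divides}, this shows that
\begin{equation}\label{eq:Lower}
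m(\tau_N)\leq m(f_N)+O(N).
\end{equation}

\subsection{Conclusion}
We combine Theorem~\ref{thm:Growth}, inequality~\eqref{eq:Lower} and Proposition~\ref{prop:Upper}. After dividing by $N^2$ and letting $N\to\infty$, we obtain
\begin{equation}
\frac{[\Gamma:H]}{4\pi}\vol(M)\leq\frac{[G:H]}2\Big(\sum_{t\in S}m(t)-\sum_{e\in R}\log|c_e|\Big).
\end{equation}
The expression in parentheses equals $[\Gamma:G]\sum w_{t,e}\big(m(t)-\log|c_e|\big)$. This proves~\eqref{eq:Main}.\qed

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:Error}]
By Jensen's formula, $m(c_0x_0+c_1x_1+c_2x_2)$ is the average of $\log\max(|c_0|,|c_1x_1+c_2x_2|)$. It is therefore non-decreasing in $|c_0|$, and by symmetry in each $|c_i|$. Increase all three coordinates of $t$ to the largest of them and apply Smyth's formula. For each edge $e$ of $t$ this gives
\begin{equation}
2\pi\big(m(t)-\log|c_e|\big)\leq2v_3+\pi\delta_t.
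\end{equation}
The weights in~\eqref{eq:Main} have total sum at most $\min(|T|,|E|)$ and sum at most $1$ for each triangle. The result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Equilateral}]
The bound is~\eqref{eq:Error} with $\delta_t=0$. A lattice commensurable with the figure eight knot group is commensurable with $\PSL(2,\Z[\omega])$. After conjugation it therefore has a subgroup of finite index as in Section~\ref{sec:Tetrahedra}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Angles}]
Substitute \eqref{eq:Maillot} in~\eqref{eq:Square}, and use $\ell_e=2\log|c_e|$ and $D(t)\leq v_3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AgolRFRS} I.~Agol, Criteria for virtual fibering, \emph{J. Topol.} 1 (2008).
\bibitem{AgolHaken} I.~Agol, The virtual Haken conjecture, \emph{Doc. Math.} 18 (2013).
\bibitem{AgolLiu} I.~Agol and Y.~Liu, Presentation length and Simon's conjecture, \emph{J. Amer. Math. Soc.} 25 (2012).
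\bibitem{BDHP} L.~B\'enard, J.~Dubois, M.~Heusener and J.~Porti, Asymptotics of twisted Alexander polynomials and hyperbolic volume, \emph{Indiana Univ. Math. J.} 71 (2022); arXiv:1912.12946.
\bibitem{BorelWallach} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.
\bibitem{Brown} K.~S.~Brown, \emph{Cohomology of groups}, Springer, 1982.
\bibitem{Cooper} D.~Cooper, The volume of a closed hyperbolic $3$-manifold is bounded by $\pi$ times the length of any presentation of its fundamental group, \emph{Proc. Amer. Math. Soc.} 127 (1999).
\bibitem{DelzantPotyagailo} T.~Delzant and L.~Potyagailo, On the complexity and volume of hyperbolic $3$-manifolds, \emph{Israel J. Math.} 193 (2013).
\bibitem{FSW} S.~Friedl, D.~S.~Silver and S.~G.~Williams, The Turaev and Thurston norms, \emph{Pacific J. Math.} 284 (2016).
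\bibitem{GTZ} S.~Garoufalidis, D.~P.~Thurston and C.~K.~Zickert, The complex volume of $\SL(n,\C)$-representations of $3$-manifolds, \emph{Duke Math. J.} 164 (2015).
\bibitem{Kielak} D.~Kielak, Residually finite rationally solvable groups and virtual fibring, \emph{J. Amer. Math. Soc.} 33 (2020).
\bibitem{LottLuck} J.~Lott and W.~L\"uck, $L^2$-topological invariants of $3$-manifolds, \emph{Invent. Math.} 120 (1995).
\bibitem{Maillot} V.~Maillot, G\'eom\'etrie d'Arakelov des vari\'et\'es toriques et fibr\'es en droites int\'egrables, \emph{M\'em. Soc. Math. Fr.} 80 (2000).
\bibitem{MenalFerrerPorti} P.~Menal-Ferrer and J.~Porti, Higher-dimensional Reidemeister torsion invariants for cusped hyperbolic $3$-manifolds, \emph{J. Topol.} 7 (2014); arXiv:1110.3718.
\bibitem{Muller} W.~M\"uller, The asymptotics of the Ray--Singer analytic torsion of hyperbolic $3$-manifolds, in \emph{Metric and differential geometry}, Progr. Math. 297, Birkh\"auser, 2012.
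\bibitem{PajitnovRanicki} A.~V.~Pajitnov and A.~A.~Ranicki, The Whitehead group of the Novikov ring, \emph{$K$-Theory} 21 (2000).
\bibitem{Smyth} C.~J.~Smyth, On measures of polynomials in several variables, \emph{Bull. Austral. Math. Soc.} 23 (1981).
\bibitem{Turaev} V.~Turaev, \emph{Introduction to combinatorial torsions}, Birkh\"auser, 2001.
\bibitem{Waldhausen} F.~Waldhausen, Algebraic $K$-theory of generalized free products, \emph{Ann. of Math.} 108 (1978).
\bibitem{Wise} D.~T.~Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.
\bibitem{Yoshida} K.~Yoshida, Stable presentation length of $3$-manifold groups, \emph{Algebr. Geom. Topol.} 18 (2018).
\end{thebibliography}

\end{document}
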